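# Rank functions for heaps over arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green showed that a heap of pieces whose concurrency subgraph is a forest is ranked if and only if its minimal balanced subintervals are ranked. We give a criterion valid for every heap, and we determine the graphs for which subintervals alone decide the question. As an application, we classify the Coxeter groups in which every fully commutative element has a ranked heap.

## Introduction

Viennot's heaps of pieces [11] are posets labelled by the vertices of a graph, the concurrency graph. They encode the fully commutative elements of Coxeter groups [9], and it follows from work of Stembridge [10, Corollary 3.4] that the heap of a minuscule element is ranked if its labels span a forest. This led Green to the following result [3, Theorem 2.1.1]. If the labels of a heap $E$ span a forest, then these conditions are equivalent:

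- $E$ is ranked;
- all subintervals of $E$ are ranked;
- all minimal balanced subintervals of $E$ are ranked.

Green observed that the theorem fails for the pentagon but holds for a complete graph, so that his hypothesis is too strong but cannot simply be dropped [3, Remark 2.1.3]. We know of no later work that weakens it.

Our main result, Theorem 2.1.2, needs no hypothesis on the graph. A heap assigns an integer, the *defect*, to each circuit formed by its labels, and the heap is ranked if and only if its minimal balanced subintervals are ranked and all the defects vanish. Green's theorem is the case in which there are no circuits.

In §3 we find the exact range of each of Green's equivalences. His theorem holds as stated precisely for the graphs all of whose blocks are complete (Theorem 3.1.1). The first two conditions are equivalent for all heaps over a graph precisely when the graph has no house, hole or domino (Theorem 3.1.3). Chordal graphs correspond to an intermediate condition (Theorem 3.1.2). One might also hope for a version of Theorem 3.1.3 for heaps that use every vertex as a label, but we show that this recognition problem is NP-hard (Theorem 3.1.5).

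In §4 we treat heaps of fully commutative elements. We classify the Coxeter groups for which Green's criterion is valid for all such heaps (Theorem 4.1.3), and those for which all such heaps are ranked (Theorem 4.1.4). The latter property is well known in type $A$ [3, Remark 3.3.7].

## 1. Preliminaries

### 1.1 Heaps

We keep to the notation of [3] and [11].

**Definition 1.1.1.** Let $P$ be a finite set of *pieces* with a reflexive, symmetric relation $\mathcal C$. Pieces related by $\mathcal C$ are *concurrent*. The *concurrency graph* $\Gamma$ has vertex set $P$, and its edges join distinct concurrent pieces.

A *heap* is a finite poset $E$ with a labelling $\varepsilon:E\to P$, taken up to labelled isomorphism, such that

1. elements with concurrent labels are comparable;
2. if $y$ covers $x$, then $\varepsilon(x)$ and $\varepsilon(y)$ are concurrent.

We write $H(P,\mathcal C)$ for the set of heaps. The *concurrency subgraph* $\Gamma(E)$ is the full (that is, induced) subgraph of $\Gamma$ on $\varepsilon(E)$. For $K\subseteq P$ we put $E_K=\varepsilon^{-1}(K)$.

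A heap $E$ is also a heap with concurrency graph $\Gamma(E)$. Any condition on $\Gamma$ that suffices for a conclusion about $E$ may therefore be imposed on $\Gamma(E)$ instead.

**Definition 1.1.2.** The *heap of a word* $p_1\cdots p_n$ has elements $x_1,\dots,x_n$ with $\varepsilon(x_i)=p_i$. Its order is generated by the relations $x_i<x_j$ for which $i<j$ and $p_i\,\mathcal C\,p_j$. When a letter occurs only once, we use it as the name of the corresponding element.

**Definition 1.1.3.** For $x\le y$ in $E$, the *subinterval* $[x,y]$ is $\{z:x\le z\le y\}$, and $(x,y)=[x,y]\setminus\{x,y\}$. A subset $F$ is *convex* if it contains $[x,y]$ whenever it contains $x$ and $y$. The covering relations of $F$ are then covering relations of $E$, so $F$ is a heap, which we call a *convex subheap*.

A subinterval $[x,y]$ with $x<y$ is *tight* if $\varepsilon(x)$ and $\varepsilon(y)$ are concurrent and neither label occurs in $(x,y)$. It is *minimal balanced* if it is tight and $\varepsilon(x)=\varepsilon(y)$.

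### 1.2 Rank functions

**Definition 1.2.1.** A *rank function* on $E$ is a map $\rho:E\to\mathbb Z$ such that $\rho(y)=\rho(x)+1$ whenever $y$ covers $x$. If one exists, $E$ is *ranked*. We say that $E$ has *property B* if all its minimal balanced subintervals are ranked.

A rank function restricts to a rank function on each convex subheap. In particular, ranked heaps have property B.

**Definition 1.2.2.** For $x\le y$, let $\ell(x,y)$ be the largest $n$ for which there is a chain $x=x_0<\dots<x_n=y$. We also put $\ell(y,x)=-\ell(x,y)$.

**Lemma 1.2.3.** *If $\rho$ is a rank function on a convex subheap $F$ of $E$, then $\ell(x,y)=\rho(y)-\rho(x)$ for all comparable $x,y\in F$.*

*Proof.* A longest chain between $x$ and $y$ lies in $F$ and consists of covering relations. ∎

### 1.3 Graphs

A *circuit* is a cycle on at least three distinct vertices. A *chord* is an edge joining two nonconsecutive vertices of a circuit. The next lemma is the classical criterion for the existence of a potential.

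**Lemma 1.3.1.** *Let $\phi$ be an antisymmetric integer function on the ordered pairs of adjacent vertices of a graph. The following are equivalent:*

(i) *there is an integer function $r$ on the vertices with $\phi(p,q)=r(q)-r(p)$ for all adjacent $p,q$;*

(ii) *$\phi$ sums to zero around every circuit;*

(iii) *$\phi$ sums to zero around every chordless circuit.*

*Proof.* Clearly (i) implies (iii). A chord splits a circuit into two shorter circuits whose sums add to the original sum, so (iii) implies (ii). Given (ii), define $r$ by summing $\phi$ along a spanning forest. Each remaining edge closes a circuit with the forest, and so satisfies the equation in (i). ∎

A *block* is a maximal connected subgraph with no cut vertex of its own; we identify it with its vertex set. We use the following standard facts.

- **(G1)** Each vertex and each edge lies in a block. The blocks can be ordered so that each shares at most one vertex with the union of its predecessors.
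- **(G2)** Two distinct vertices of a block $K$ cannot be joined by a walk whose interior is nonempty and disjoint from $K$.
- **(G3)** In a block with at least three vertices, any vertex and any edge lie on a common circuit.

**Definition 1.3.2.** A *block graph* [4] is a graph whose blocks are complete. A graph is *chordal* if its chordless circuits are all triangles.

A *hole* is a chordless circuit with at least five vertices. A *house* is a circuit on five vertices with exactly one chord. A *domino* is a circuit on six vertices with exactly one chord, which joins opposite vertices. A graph is *HHD-free* if it has none of these as a full subgraph.

A graph is *complete multipartite* if its vertices can be divided into *parts* so that two vertices are adjacent exactly when they lie in different parts. Equivalently, no three vertices span exactly one edge.

Forests, block graphs, chordal graphs and HHD-free graphs form a strictly increasing sequence of classes. The last class comes from the theory of perfect graphs [5, 6] and can be recognized in polynomial time [8].

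## 2. A necessary and sufficient condition for a heap to be ranked

### 2.1 The main result

**Definition 2.1.1.** Let $E$ be a heap, and let $K$ be a nonempty set of pairwise concurrent vertices of $\Gamma(E)$. Then $E_K$ is a chain $x_0<\dots<x_m$, and we define
$$h_K(x_j)=\sum_{i<j}\ell(x_i,x_{i+1}).$$
We abbreviate $h_{\{\varepsilon(x)\}}(x)$ to $h(x)$, and write $\hat p$ for the least element with label $p$. For concurrent vertices $p,q$ of $\Gamma(E)$, put
$$\omega(p,q)=h_{\{p,q\}}(\hat q)-h_{\{p,q\}}(\hat p).$$
Thus $\omega(q,p)=-\omega(p,q)$. The *defect* of a circuit $p_0,p_1,\dots,p_n=p_0$ of $\Gamma(E)$ is $\sum_{i<n}\omega(p_i,p_{i+1})$.

**Theorem 2.1.2.** *For any heap $E$ in $H(P,\mathcal C)$, the following are equivalent:*

(i) *$E$ is ranked;*

(ii) *$E$ has property B, and every circuit of $\Gamma(E)$ has defect zero;*

(iii) *$E$ has property B, and each chordless circuit of $\Gamma(E)$ lies in $\Gamma(F)$ for some ranked convex subheap $F$ of $E$.*

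**Remark 2.1.3.** If $\Gamma(E)$ is a forest, the conditions on circuits are vacuous and we recover [3, Theorem 2.1.1]. In general, the proof of Lemma 1.3.1 shows that (ii) need only be checked for one circuit for each edge outside a spanning forest. The number of equations thus depends on $\Gamma(E)$ but not on the size of $E$.

**Example 2.1.4.** Let $\Gamma$ be the chordless circuit $a,b,c,d$, and let $E$ be the heap of $abbdc$. The only minimal balanced subinterval is a chain of two elements, so $E$ has property B. We have $\omega(a,b)=1$, $\omega(b,c)=2$ and $\omega(c,d)=\omega(d,a)=-1$. The defect is $1$, and $E$ is not ranked.

**Corollary 2.1.5.** *Suppose that every circuit of $\Gamma(E)$, viewed as a sum of oriented edges, is a rational linear combination of triangles of $\Gamma(E)$. Then $E$ is ranked if and only if all its tight subintervals are ranked.*

The hypothesis says that the clique complex of $\Gamma(E)$ has trivial first rational homology. It holds for chordal graphs, and for graphs with a vertex adjacent to all the others.

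### 2.2 Proof of the main result

**Lemma 2.2.1.** *Suppose that $E$ has property B, and that $x,y\in E$ have concurrent (possibly equal) labels $p,q$. Then*
$$h_{\{p,q\}}(y)-h_{\{p,q\}}(x)=\omega(p,q)+h(y)-h(x).$$

*Proof.* Put $K=\{p,q\}$, and let $x'<x''$ be consecutive elements of the chain $E_{\{p\}}$. The subinterval $[x',x'']$ is minimal balanced, hence ranked, and it contains the part of $E_K$ between $x'$ and $x''$. By Lemma 1.2.3, the sum defining $h_K(x'')-h_K(x')$ telescopes to $\ell(x',x'')=h(x'')-h(x')$.

Since $h(\hat p)=0$, it follows that $h_K(x)=h_K(\hat p)+h(x)$. Likewise $h_K(y)=h_K(\hat q)+h(y)$, and we subtract. ∎

**Lemma 2.2.2.** *Suppose that $E$ has property B and that $F$ is a ranked convex subheap. Then every circuit of $\Gamma(F)$ has defect zero in $E$.*

*Proof.* Let $\rho$ be a rank function on $F$. For each vertex $p$ of $\Gamma(F)$, choose $x_p\in F$ with label $p$. If $p$ and $q$ are adjacent, the part of $E_{\{p,q\}}$ between $x_p$ and $x_q$ lies in $F$. Lemmas 1.2.3 and 2.2.1 give
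$$\rho(x_q)-\rho(x_p)=h_{\{p,q\}}(x_q)-h_{\{p,q\}}(x_p)=\omega(p,q)+h(x_q)-h(x_p).$$
On summing around a circuit, the terms in $\rho$ and $h$ cancel. ∎

*Proof of Theorem 2.1.2.* To see that (i) implies (iii), take $F=E$. Lemmas 2.2.2 and 1.3.1 show that (iii) implies (ii).

Assume (ii). By Lemma 1.3.1 there is an integer function $r$ on the vertices of $\Gamma(E)$ with $\omega(p,q)=r(q)-r(p)$ for all concurrent $p,q$. Define
$$\rho(x)=r(\varepsilon(x))+h(x).$$
Suppose that $y$ covers $x$, and put $p=\varepsilon(x)$ and $q=\varepsilon(y)$. These labels are concurrent, and $x,y$ are consecutive in $E_{\{p,q\}}$. By Lemma 2.2.1,
$$\rho(y)-\rho(x)=h_{\{p,q\}}(y)-h_{\{p,q\}}(x)=\ell(x,y)=1.$$
Hence $\rho$ is a rank function. ∎

*Proof of Corollary 2.1.5.* Necessity is clear. Suppose that the tight subintervals are ranked, so that in particular $E$ has property B. Given a triangle $K$ of $\Gamma(E)$, take a shortest segment of the chain $E_K$ containing all three labels, and let $x<y$ be its ends. Each of $\varepsilon(x)$ and $\varepsilon(y)$ occurs only once in the segment, so $[x,y]$ is tight. By Lemma 2.2.2, $K$ has defect zero. By linearity so does every circuit, and Theorem 2.1.2 applies. ∎

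## 3. Graphs for which subintervals suffice

We now ask when the conditions on circuits can be omitted.

### 3.1 Statement of the results

**Theorem 3.1.1.** *The following are equivalent:*

(i) *$\Gamma$ is a block graph;*

(ii) *every heap in $H(P,\mathcal C)$ with property B is ranked;*

(iii) *if $E$ has property B and $\Gamma(E)=\Gamma$, then all subintervals of $E$ are ranked.*

**Theorem 3.1.2.** *The graph $\Gamma$ is chordal if and only if every heap in $H(P,\mathcal C)$ whose tight subintervals are all ranked is itself ranked.*

**Theorem 3.1.3.** *The graph $\Gamma$ is HHD-free if and only if every heap in $H(P,\mathcal C)$ whose subintervals are all ranked is itself ranked.*

**Remark 3.1.4.** By part (iii) of Theorem 3.1.1, being a block graph is the weakest hypothesis on the concurrency subgraph under which [3, Theorem 2.1.1] is true.

Theorem 3.1.3 has no analogue of part (iii). For example, let $\Gamma$ be a pentagon with a sixth vertex joined to the other five. Then $\Gamma$ has a hole, but by Corollary 2.1.5 a heap with $\Gamma(E)=\Gamma$ is ranked as soon as its subintervals are. The next result shows that graphs with this property have no description that can be checked in polynomial time, unless $\mathsf P=\mathsf{NP}$.

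**Theorem 3.1.5.** *It is NP-hard to decide, given $\Gamma$, whether there is an unranked heap $E$ with $\Gamma(E)=\Gamma$ all of whose subintervals are ranked.*

### 3.2 Proofs of Theorems 3.1.1 and 3.1.2

The first lemma is stated in the generality needed in §4.

**Definition 3.2.1.** A subset of a heap is *layered* if it is empty, or can be partitioned into nonempty antichains $A_0,\dots,A_m$ with the following property. For each $i<m$ there is a number $\ell_i$ such that $x<y$ and $\ell(x,y)=\ell_i$ for all $x\in A_i$ and $y\in A_{i+1}$. In particular, chains are layered.

**Lemma 3.2.2.** *If $E$ has property B and $E_K$ is layered for each block $K$ of $\Gamma$, then $E$ is ranked.*

*Proof.* Fix a block $K$, and let $\sigma_K:E_K\to\mathbb Z$ take the value $\sum_{i<j}\ell_i$ on $A_j$. If $x,y\in E_K$ and $y$ covers $x$ in $E$, then $x$ and $y$ lie in consecutive layers, so $\sigma_K(y)-\sigma_K(x)=1$.

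Let $[x,y]$ be a minimal balanced subinterval with $\varepsilon(x)\in K$. Choosing an element from each intervening layer gives a chain from $x$ to $y$. As $[x,y]$ is ranked, Lemma 1.2.3 gives
$$\sigma_K(y)-\sigma_K(x)=\ell(x,y)=h(y)-h(x).$$
Thus $\sigma_K=r_K\circ\varepsilon+h$ on $E_K$ for some function $r_K:K\to\mathbb Z$.

By (G1), we can add a constant to each $r_K$ in turn so that these functions combine into a single function $r$ on $P$. Then $\rho=r\circ\varepsilon+h$ differs from $\sigma_K$ by a constant on each $E_K$. The two labels in a covering relation lie in a common block, so $\rho$ is a rank function. ∎

**Definition 3.2.3.** A *bypass* in $\Gamma$ consists of a path $p_0,\dots,p_k$ with $k\ge2$, not necessarily induced, and a further vertex $q$ that is adjacent to $p_0$ and $p_k$ but to no other $p_i$. Given a bypass, let $U$ be the heap of
$$p_0p_1\cdots p_{k-1}\,q\,p_k,$$
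and let $U'$ be the heap of the same word with $p_1$ replaced by $p_1p_1$.

Each of these heaps consists of a chain from $p_0$ to $p_k$ and an element $q$, which satisfies $p_0<q<p_k$ and is incomparable with the rest of the chain. Hence $U'$ is never ranked, and $U$ is not ranked if $k\ge3$.

**Lemma 3.2.4.** *A block that is not complete contains a bypass. A block that is not complete multipartite contains a bypass with $k\ge3$.*

*Proof.* In the first case there is a vertex $X$, and in the second an edge $X$, together with a vertex $q$ that is neither in $X$ nor adjacent to a vertex of $X$. By (G3), some circuit contains both $X$ and $q$. Deleting $q$ leaves a path that contains $X$ and whose ends are adjacent to $q$. Take a shortest subpath with these two properties. It contains $X$ in its interior, and none of its interior vertices is adjacent to $q$. ∎

*Proof of Theorem 3.1.1.* If $K$ is complete then $E_K$ is a chain, so (i) implies (ii) by Lemma 3.2.2. Clearly (ii) implies (iii).

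If (i) fails, take a bypass, and append to the word defining $U'$ one copy of each unused piece. The resulting heap $E$ has $\Gamma(E)=\Gamma$. Its only minimal balanced subinterval consists of the two elements labelled $p_1$, so it has property B. Its subinterval $[p_0,p_k]=U'$ is not ranked, so (iii) fails. ∎

*Proof of Theorem 3.1.2.* If $\Gamma$ is chordal then so is each $\Gamma(E)$, and Corollary 2.1.5 applies. Otherwise $\Gamma$ has a chordless circuit $p_0,\dots,p_k,q$ with $k\ge2$, and this is a bypass. Every proper subinterval of the unranked heap $U'$ is a chain. The heap $U'$ itself is not a tight subinterval, since $p_0$ and $p_k$ are not concurrent. ∎

### 3.3 Proof of Theorem 3.1.3

Let $G(E)$ be the graph on $E$ in which distinct elements are adjacent when their labels are concurrent. Adjacent elements are comparable, and each covering relation is an edge. Therefore a function $\rho:E\to\mathbb Z$ is a rank function provided that
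$$\rho(y)-\rho(x)=\ell(x,y)\quad\text{whenever $x$ and $y$ are adjacent in } G(E).\tag{1}$$

Any three pairwise comparable elements lie in a common subinterval. So if all subintervals of $E$ are ranked, Lemma 1.2.3 gives
$$\ell(x,y)+\ell(y,z)=\ell(x,z)\quad\text{for pairwise comparable }x,y,z.\tag{2}$$

**Definition 3.3.1.** A *square* in $E$ is a sequence $(a,b,c,d)$ in which cyclically consecutive terms are comparable. For a square we put
$$D(a,b,c,d)=\ell(a,b)+\ell(b,c)+\ell(c,d)+\ell(d,a).$$
We write $a,c<b,d$ to mean that each of $a,c$ is less than each of $b,d$.

**Lemma 3.3.2.** *Suppose that all subintervals of $E$ are ranked and that $D(a,b,c,d)\ne0$. Then $a$ is incomparable with $c$, and $b$ with $d$. Moreover, either $a,c<b,d$ or $b,d<a,c$.*

*Proof.* If $a$ and $c$ were comparable, (2) would give $D=\ell(a,c)+\ell(c,a)=0$. The same applies to $b$ and $d$. Hence the four elements are distinct and no three cyclically consecutive ones are monotone, which gives the last assertion. ∎

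**Lemma 3.3.3.** *Suppose that all subintervals of $E$ are ranked and that some square has $D\ne0$. Then there is such a square, with $a,c<b,d$, whose four sides $[a,b]$, $[c,b]$, $[c,d]$, $[a,d]$ have the following property: an interior element of a side is not in any other side, and is incomparable with all elements of the other sides that are not in its own.*

*Proof.* By Lemma 3.3.2 there are squares with $D\ne0$ and $a,c<b,d$. Choose one that minimizes
$$L=\ell(a,b)+\ell(c,b)+\ell(c,d)+\ell(a,d).$$
Let $x\in(a,b)$. We cannot have $x\le c$ or $d\le x$, since these would give $a<c$ or $d<b$. If $c<x$, then by (2) the square $(a,x,c,d)$ has the same value of $D$, while $L$ decreases by $2\ell(x,b)$. If $x<d$, then $(x,b,c,d)$ has the same value of $D$, while $L$ decreases by $2\ell(a,x)$. So $x$ is incomparable with $c$ and $d$. By symmetry, an interior element of any side is incomparable with the two corners not on that side.

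Now suppose that $x\le y$, where $x$ is interior to a side $[s,t]$ and $y$ is interior to a side $[s',t']$. Then $x<t'$ forces $t'=t$, and $s<y$ forces $s=s'$. The two sides therefore coincide. ∎

*Proof of Theorem 3.1.3.* Suppose that $\Gamma$ contains a house, hole or domino. In each case the circuit can be written as $p_0,\dots,p_k,q,r$ with $k\ge2$, so that the only possible chord is $p_0p_k$. The heap of $q\,p_0\cdots p_k\,r$ has covering relations
$$p_0<p_1<\dots<p_k,\qquad q<p_k,\qquad q<r,\qquad p_0<r.$$
Its subintervals are chains. A rank function would satisfy $\rho(p_k)=\rho(q)+1=\rho(r)=\rho(p_0)+1$, which is impossible because $k\ge2$.

Conversely, let $\Gamma$ be HHD-free, and suppose that $E$ is an unranked heap whose subintervals are ranked. Two elements with the same label are adjacent in $G(E)$ and have the same other neighbours. No house, hole or domino has such a pair of vertices. A full subgraph of $G(E)$ of one of these types would thus have distinct labels, and would give a full subgraph of $\Gamma$ of the same type. Hence $G(E)$ is HHD-free.

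Since (1) has no solution, Lemma 1.3.1 gives a chordless circuit of $G(E)$ around which $\ell$ has nonzero sum. It is not a triangle, by (2), and it is not a hole. It is therefore a square with $D\ne0$. Let $(a,b,c,d)$ be a square as in Lemma 3.3.3.

Within each side, choose a shortest path of $G(E)$ joining the two ends; a saturated chain shows that such paths exist. By Lemma 3.3.3, the four paths form a chordless circuit. Since there are no holes, each path is a single edge.

As $D\ne0$, not all four sides are covering relations. By symmetry we may assume that $(a,b)\neq\emptyset$. There is then a path of $G(E)$ from $a$ to $b$, inside $[a,b]$, that avoids the edge $ab$. Take a shortest one, and let $k\ge2$ be its length. Together with $c$ and $d$ it forms a circuit whose only chord is $ab$. This is a house if $k=2$ and a domino if $k=3$. If $k\ge4$, the path and the edge $ab$ form a hole. Each case is a contradiction. ∎

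### 3.4 Proof of Theorem 3.1.5

We reduce from satisfiability of formulas in conjunctive normal form with three distinct literals in each clause, which is NP-complete [2, 7]. The use of circuits of length four was suggested by the hardness of retraction to a reflexive $4$-cycle [1], although we do not need that result.

Given such a formula $\Phi$, let $Y$ consist of two symbols $\bot$ and $\top$, both literals $\xi,\bar\xi$ of each variable, and a symbol $t_j$ for each clause. Let $T$ consist of the following triples:

- $(y;\bot,\top)$, for each $y\in Y\setminus\{\bot,\top\}$;
- $(\bot;\xi,\bar\xi)$ and $(\top;\xi,\bar\xi)$, for each variable $\xi$;
- $(t_j;\lambda_1,\lambda_2)$ and $(\top;t_j,\lambda_3)$, where $\lambda_1\vee\lambda_2\vee\lambda_3$ is the $j$th clause.

Call $f:Y\to\mathbb Z$ *admissible* if it is not constant and $f(y_1)\in\{f(y_2),f(y_3)\}$ for all $(y_1;y_2,y_3)\in T$.

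**Lemma 3.4.1.** *An admissible function exists if and only if $\Phi$ is satisfiable. Every admissible function has $f(\bot)\ne f(\top)$.*

*Proof.* Let $f$ be admissible. The first family of triples shows that its only values are $f(\bot)$ and $f(\top)$, so these differ. Declare a literal true if its value is $f(\top)$. The second family shows that this is a truth assignment, and the third that it satisfies $\Phi$. Conversely, a satisfying assignment gives an admissible function with values in $\{0,1\}$: put $f(\bot)=0$ and $f(\top)=1$, and give $t_j$ the truth value of $\lambda_1\vee\lambda_2$. ∎

**Definition 3.4.2.** The graph $\Gamma_\Phi$ has as vertices the elements of $Y$, three vertices $a,c,e$, and two vertices $u_\tau,v_\tau$ for each $\tau\in T$. Its edges are as follows:

- $a$ and $c$ are joined to every element of $Y$;
- $e$ is joined to $a$ and $\bot$;
- for $\tau=(y_1;y_2,y_3)$, the vertex $u_\tau$ is joined to $a,y_1,y_2$, and $v_\tau$ is joined to $c,y_1,y_3,u_\tau$.

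**Lemma 3.4.3.** *If an admissible function exists, then there is an unranked heap $E$ with $\Gamma(E)=\Gamma_\Phi$ whose subintervals are all chains.*

*Proof.* Let $f$ be admissible. For each $\tau=(y_1;y_2,y_3)$, call $u_\tau$ *high* and $v_\tau$ *low* if $f(y_1)=f(y_2)$. Otherwise call $v_\tau$ high and $u_\tau$ low.

Let $H_1,\dots,H_m$ be the components of the full subgraph on $Y$ and the high vertices. In this subgraph, a high vertex has just two neighbours; they lie in $Y$ and have the same value of $f$. Thus each $H_i$ meets $Y$, and $f$ is constant on $H_i\cap Y$. It follows that $m\ge2$. We may assume that $\bot\in H_1$.

Let $w_i$ be a walk in $H_i$ that visits all its vertices and starts in $Y$, with $w_1$ starting at $\bot$. Let $w_0$ list the low vertices, which are pairwise nonadjacent. Let $E$ be the heap of
$$w_0\,a\,c\,e\,w_1\cdots w_m.$$
For $i\ge1$, the letters of $w_i$ form a chain; let $z_i$ be its least element. The order on $E$ is generated by the consecutive relations in these chains, the relations $u_\tau<a$ for low $u_\tau$ and $v_\tau<c$ for low $v_\tau$, and
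$$a<e<z_1,\qquad a<z_i\quad(i\ge2),\qquad c<z_i\quad(i\ge1).$$
These relations give at most one directed path between any two elements. They are therefore the covering relations, and every subinterval is a chain. A rank function would give
$$\rho(a)+2=\rho(z_1)=\rho(c)+1=\rho(z_2)=\rho(a)+1,$$
which is impossible. ∎

**Lemma 3.4.4.** *If there is an unranked heap $E$ with $\Gamma(E)=\Gamma_\Phi$ whose subintervals are all ranked, then an admissible function exists.*

*Proof.* Choose one element of $E$ with each label, and name it by its label. This identifies $\Gamma_\Phi$ with a full subgraph of $G(E)$. We show that the function
$$f(y)=\ell(a,y)+\ell(y,c)\qquad(y\in Y)$$
is admissible.

Suppose first that $f$ is constant, with value $f_0$. Setting $\rho(a)=0$, $\rho(c)=f_0$ and $\rho(y)=\ell(a,y)$ solves (1) on $\{a,c\}\cup Y$. A solution on a set $X$ extends to a new element $z$ whenever the neighbours of $z$ in $X$ span a nonempty connected subgraph. Indeed, (2) then shows that $\rho(x)+\ell(x,z)$ is the same for all these neighbours $x$.

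We can thus add $e$, then each $u_\tau$, and then each $v_\tau$. The neighbours at these steps form the paths $(a,\bot)$, $(y_1,a,y_2)$ and $(y_3,c,y_1,u_\tau)$, respectively. We can then add each remaining element $z$ of $E$, because the chosen element with the same label is adjacent to $z$ and to all other neighbours of $z$. This produces a rank function on $E$, a contradiction. So $f$ is not constant.

Now suppose that $\tau=(y_1;y_2,y_3)\in T$ has $f(y_1)\ne f(y_2)$ and $f(y_1)\neq f(y_3)$. Write $u=u_\tau$ and $v=v_\tau$. For $i\in\{2,3\}$ and $z$ comparable with both $y_1$ and $y_i$, put
$$g_i(z)=\ell(y_1,z)+\ell(z,y_i).$$
For two such elements we have $g_i(z)-g_i(z')=D(z,y_i,z',y_1)$. By Lemma 3.3.2, $g_i(z)=g_i(z')$ whenever $z$ and $z'$ are comparable.

Since $g_i(a)-g_i(c)=f(y_i)-f(y_1)\ne0$ for both values of $i$, Lemma 3.3.2 shows that $a$ and $c$ lie either below all of $y_1,y_2,y_3$ or above all of them. Reversing the order of $E$ only changes the sign of $\ell$, so we may assume that they lie below.

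We have $g_2(u)=g_2(a)\ne g_2(c)$, so Lemma 3.3.2 gives $u<y_1,y_2$. Similarly, $g_3(v)=g_3(c)\ne g_3(a)$ gives $v<y_1,y_3$. The elements $u$ and $v$ are comparable. If $u<v$, then $u<y_3$, so $g_3(u)$ is defined and
$$g_3(a)=g_3(u)=g_3(v)=g_3(c).$$
If $v<u$, then $v<y_2$, and in the same way $g_2(a)=g_2(u)=g_2(v)=g_2(c)$. Both conclusions are contradictions, so $f$ is admissible. ∎

*Proof of Theorem 3.1.5.* The graph $\Gamma_\Phi$ can be constructed in polynomial time. By Lemmas 3.4.1, 3.4.3 and 3.4.4, it admits a heap of the stated kind if and only if $\Phi$ is satisfiable. ∎

## 4. Heaps of fully commutative elements in Coxeter groups

The counterexamples used for Theorem 3.1.3 have distinct labels, so that theorem is unchanged if only heaps of fully commutative elements are considered. This is not true of Theorem 3.1.1, where the answer now depends on the edge labels of the Coxeter graph.

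### 4.1 Statement of the results

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m(s,t)$ be the order of $st$. We take $P=S$, with $s$ and $t$ concurrent when $m(s,t)\ne2$. Thus $\Gamma$ is the Coxeter graph.

**Definition 4.1.1.** A heap in $H(S,\mathcal C)$ is an *FC heap* if

- **(F1)** whenever $3\le m(s,t)<\infty$, it has no convex chain of $m(s,t)$ elements labelled alternately $s$ and $t$;
- **(F2)** no element covers an element with the same label.

By a theorem of Stembridge [9], the FC heaps are exactly the heaps of the fully commutative elements of $W$; see also [3, §3.1]. Convex subheaps of FC heaps are FC heaps.

**Definition 4.1.2.** Let $b$ be a vertex of a block $K$ of $\Gamma$. The *branch* of $K$ at $b$ is the component containing $b$ of the graph obtained from $\Gamma$ by deleting $K\setminus\{b\}$. The branch is a *tail* if it is a path $b=p_1,\dots,p_n$, with $n\ge1$, in which $m(p_i,p_{i+1})=3$ for all $i<n$.

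By (G2), any vertex of the branch other than $b$ has all its neighbours in the branch.

**Theorem 4.1.3.** *The following are equivalent:*

(i) *every FC heap with property B is ranked;*

(ii) *every block $K$ of $\Gamma$ is complete multipartite, and its branch at $b$ is a tail whenever $b$ lies in a part of $K$ with at least two vertices.*

**Theorem 4.1.4.** *Every FC heap is ranked if and only if each component of $\Gamma$ is one of the following:*

(a) *a complete multipartite graph, with arbitrary edge labels;*

(b) *a Coxeter graph of type $A_n$;*

(c) *a path $p_1,p_2,p_3,p_4$ with $m(p_1,p_2)=m(p_3,p_4)=3$.*

**Example 4.1.5.** Stars are complete bipartite. The irreducible finite Coxeter groups whose FC heaps are all ranked are therefore those of types $A_n$, $B_3$, $D_4$, $F_4$, $H_3$ and $I_2(m)$. In type $\widetilde A_n$, all FC heaps are ranked if and only if $n\le3$.

### 4.2 Proofs of Theorems 4.1.3 and 4.1.4

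**Lemma 4.2.1.** *Let $K$ be a block, and let $x<y$ be elements of $E_K$ with distinct labels. If $(x,y)$ does not meet $E_K$, then $y$ covers $x$.*

*Proof.* Otherwise the labels along a saturated chain from $x$ to $y$ would contradict (G2). ∎

The next argument is the one used in [3, Lemma 3.3.4].

**Lemma 4.2.2.** *Suppose that the branch of $K$ at $b$ is a tail. In an FC heap, every minimal balanced subinterval whose ends are labelled $b$ contains an element with label in $K\setminus\{b\}$.*

*Proof.* Let the tail be $b=p_1,\dots,p_n$. Call a minimal balanced subinterval with ends labelled $p_i$ *bad* if it contains no label adjacent to $p_i$, except possibly $p_{i+1}$. A counterexample to the lemma would be bad, with $i=1$. Suppose that $[x,y]$ is bad, with $i$ as large as possible.

If $i=n$, or if $p_{i+1}$ does not occur in $[x,y]$, then $y$ covers $x$, contrary to (F2). If just one element $z\in[x,y]$ has label $p_{i+1}$, then $z$ is the only element of $[x,y]$ covering $x$ and the only one covered by $y$. Thus $[x,y]=\{x,z,y\}$, contrary to (F1). Otherwise, two consecutive occurrences of $p_{i+1}$ bound a minimal balanced subinterval inside $(x,y)$. This contains no label $p_i$, so it is bad, contrary to the choice of $i$. ∎

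Call a heap *sparse* if, whenever $x<y$ have the same label $s$, one of the following holds:

- $[x,y]$ has at least four elements;
- $[x,y]=\{x,z,y\}$, where the label $t$ of $z$ occurs nowhere else in the heap and $m(s,t)\ge4$.

Sparse heaps are FC heaps. Indeed, (F2) is immediate, and the first three elements of a chain violating (F1) would form a subinterval of neither kind.

**Lemma 4.2.3.** *Suppose that the branch of $K$ at $b$ is not a tail. Then there is a word $w$ in the vertices of the branch whose heap is sparse and ranked, and has distinct least and greatest elements, both labelled $b$.*

*Proof.* Follow the branch from $p_1=b$ for as long as there is a unique new neighbour and the edge to it has $m=3$. This gives a path $p_1,\dots,p_k$. As the branch is not a tail, $p_k$ has either a unique new neighbour $u$, with $m(p_k,u)\ge4$, or at least two new neighbours $u,v$. Take, respectively,
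$$w=p_1\cdots p_k\,u\,p_k\cdots p_1\qquad\text{or}\qquad w=p_1\cdots p_k\,uv\,p_k\cdots p_1.$$
The heap of $w$ is a chain, except that $u$ and $v$ may be incomparable. It has the stated properties. ∎

*Proof of Theorem 4.1.3.* Assume (i). If a block were not complete multipartite, Lemma 3.2.4 would give an unranked heap $U$ with distinct labels. This is an FC heap with property B, contrary to (i).

Now let $b$ and $d$ be distinct vertices in the same part of a block $K$. The vertex $b$ has at least two neighbours $a,c$ in $K$, and these are also adjacent to $d$. Suppose that the branch at $b$ is not a tail. Take $w$ as in Lemma 4.2.3, and consider the heap of $a\,w\,d\,c$. It has least element $a$ and greatest element $c$, and $(a,c)$ consists of the heap of $w$ and an element $d$ incomparable with all of it. This heap is sparse and has property B. It is not ranked, because it has saturated chains from $a$ to $c$ of different lengths. This contradicts (i), so (ii) holds.

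Conversely, assume (ii), and let $E$ be an FC heap with property B. By Lemma 3.2.2, it suffices to show that each nonempty $E_K$ is layered. List $E_K$ in the order of a linear extension of $E$. Cut the list into maximal runs whose labels lie in a single part of $K$. If that part has only one vertex, cut the run further into singletons. Call the resulting sets $A_0,\dots,A_m$. Labels in consecutive sets are concurrent, so each element of $A_i$ is less than each element of $A_{i+1}$.

Suppose that $x<y$ both lie in $A_i$. Any element of $E_K$ between them also lies in $A_i$, so we may assume that there is none. Their labels lie in a common part with at least two vertices. Distinct vertices in a part are not concurrent, so Lemma 4.2.1 forces $\varepsilon(x)=\varepsilon(y)$. This contradicts Lemma 4.2.2. Hence each $A_i$ is an antichain.

It follows that no element of $E_K$ lies strictly between $x\in A_i$ and $y\in A_{i+1}$. Unless both sets are singletons, $x$ and $y$ have labels in different parts, and $\ell(x,y)=1$ by Lemma 4.2.1. In either case $\ell(x,y)$ depends only on $i$, so $E_K$ is layered. ∎

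*Proof of Theorem 4.1.4.* A heap is the disjoint union of its subheaps over the components of $\Gamma$, so we may assume that $\Gamma$ is connected.

Suppose that every FC heap is ranked. If $\Gamma$ has no cut vertex, then (a) holds by Theorem 4.1.3. Otherwise, let $s$ be any cut vertex and $\Delta$ any component of $\Gamma\setminus\{s\}$. Choose neighbours $t\in\Delta$ and $q\notin\Delta$ of $s$. We claim that $t$ is the only neighbour of $s$ in $\Delta$, and that $\Delta$ is of type $A$ with $t$ as an end vertex.

If $s$ has a second neighbour $t'\in\Delta$, let $w$ be a path from $t$ to $t'$ in $\Delta$. If it does not, then $\{s,t\}$ is a block whose branch at $t$ is $\Delta$; should this branch fail to be a tail, take $w$ from Lemma 4.2.3. In either case the heap of $s\,w\,q\,s$ is sparse. Its two elements labelled $s$ are joined by a saturated chain of length $2$ through $q$, and by a longer one through $w$. So this FC heap is not ranked, and the claim follows.

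The claim shows that $\Gamma$ is a tree, and that no cut vertex is adjacent to a vertex of degree at least $3$. Thus $\Gamma$ is either a star, which falls under (a), or a path $p_1,\dots,p_n$ with $n\ge4$. In the latter case, the claim for $s=p_2$ and $s=p_{n-1}$ gives $m(p_i,p_{i+1})=3$ whenever $i\ge3$ or $i\le n-3$. This is (c) if $n=4$ and (b) if $n\ge5$.

For the converse, let $E$ be an FC heap. In case (a), cut a linear extension of $E$ into maximal runs $A_0,\dots,A_m$ whose labels lie in a single part. If two distinct elements of a run were comparable, the run would contain a covering relation, necessarily between equal labels. So each run is an antichain, by (F2). Each element of $A_i$ is less than each element of $A_{i+1}$, and giving $A_i$ the rank $i$ defines a rank function.

In the remaining cases, $\Gamma$ is a path $p_1,\dots,p_n$ with $n\geq4$, and we use induction on $|E|$. By Theorem 3.1.1, it suffices to show that each minimal balanced subinterval $[x,y]$ is ranked. Let $\varepsilon(x)=p_i$. By (F2), $(x,y)$ is nonempty.

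Suppose that $1<i<n$. Let $z\in[x,y]$ cover $x$, and let $t$ be its label. The branch of the block $\{p_i,t\}$ at $t$ is a tail, so Lemma 4.2.2 shows that $t$ occurs only once in $[x,y]$. By Lemma 4.2.1, $y$ covers $z$. As this holds for every such $z$, the set $(x,y)$ is an antichain and $[x,y]$ is ranked.

Finally, suppose that $i=1$ or $i=n$. Then $p_i$ has only one neighbour, so $[x,y]$ has a unique element $x'$ covering $x$ and a unique element $y'$ covered by $y$. The FC heap $(x,y)=[x',y']$ has a rank function $\rho$ by induction. We extend it to $[x,y]$ by setting $\rho(x)=\rho(x')-1$ and $\rho(y)=\rho(y')+1$. ∎
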